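\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\D}{\mathbf D}
\newcommand{\vv}{\mathbf v}
\newcommand{\one}{\mathbf 1}
\newcommand{\Pl}{\operatorname{P}}
\newcommand{\pt}{\mathrm{pt}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Planarity of the contact boundaries of hyperplane complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the planarity, in the sense of rational symplectic field theory, of the contact boundary of the complement of $k$ general hyperplanes in $\CP^n$. It equals $\max\{1,k+1-n\}$ for every $k$ and every $n\geq 2$, which answers a question of Moreno and Zhou. The upper bound comes from a single cycle, built from holomorphic curves near the divisor at infinity, which works for all augmentations at once. We also obtain (a) a complete determination of the pairs of these contact manifolds that are joined by an exact cobordism, (b) formulas for the planarity of boundaries of hyperplane complements in Fano manifolds of index at least three that are covered by lines, and of the moduli spaces $M_{0,r}$, and (c) the uniqueness, for $n\geq3$, of the cohomology ring and fundamental group of exact fillings of the boundary of a general hyperplane complement in $\CP^n$.
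\end{abstract}

\maketitle

\section{Introduction}

Exact symplectic cobordisms order contact manifolds by complexity. Algebraic torsion \cite{LW} obstructs such cobordisms among manifolds that have no filling. Among fillable manifolds, obstructions are harder to find. A cobordism from $Y_-$ to $Y_+$ turns a known filling of $Y_-$ into an unknown filling of $Y_+$, so an obstruction must account for every filling of $Y_+$.

Moreno and Zhou \cite{MZ} introduced an invariant for this purpose, the \emph{planarity} $\Pl(Y)\in\{0,1,2,\dots,\infty\}$. Roughly, $\Pl(Y)\leq m$ means that rational curves with at most $m$ positive ends pass through a point of the symplectization in a homologically essential way, for every augmentation of the rational symplectic field theory of $Y$ (see \S\ref{sec:planarity}). Planarity does not decrease along exact cobordisms. One filling suffices to bound it from below, but an upper bound requires control of all augmentations.

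A basic test case is the complement $X_k$ of $k\geq1$ hyperplanes in general position in $\CP^n$, with contact boundary $Y_k$. Thus $Y_{n+1}$ is the unit cotangent bundle of $T^n$, and $Y_{n+2}$ bounds the $n$-dimensional pair of pants. Moreno and Zhou proved that $\Pl(Y_k)\geq\max\{1,k+1-n\}$, with equality when
\begin{equation}\label{eq:oldrange}
k\leq n+1,\qquad\text{or}\qquad n\text{ is odd and }k<\tfrac{3n-1}{2}
\end{equation}
\cite[Theorem 7.6]{MZ}. They indicated how polyfold methods could remove the parity condition, and left open whether an upper bound on $k$ is necessary \cite[\S1.4]{MZ}. We show that it is not.

\begin{thm}[see Theorem \ref{thm:fano}]\label{thm:main}
For all $n\geq2$ and $k\geq1$,
\[
\Pl(Y_k)=\max\{1,\,k+1-n\}.
\]
\end{thm}

This settles the cobordism problem for these manifolds.

\begin{cor}[Corollary \ref{cor:cob}]\label{cor:main}
Let $n\geq2$. There is an exact cobordism from $Y_k$ to $Y_l$ if and only if $k\leq\max\{l,n\}$.
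\end{cor}

Theorem \ref{thm:main} is the case $M=\CP^n$ of a more general formula.

\begin{thm}[Theorem \ref{thm:fano}]\label{thm:fanointro}
Let $M$ be a smooth projective variety which is covered by lines, with hyperplane class $H$. Suppose that $-K_M$ is numerically equivalent to $\iota H$, where $\iota\geq3$. Then the contact boundary of the complement of $k\geq1$ general hyperplane sections of $M$ has planarity $\max\{1,k+2-\iota\}$.
\end{thm}

For a smooth hypersurface of degree $d\leq n-1$ in $\CP^{n+1}$ the value is $\max\{1,k+d-n\}$. This was proved in \cite{MZ} for $n$ odd, $2\leq d<\frac{n+1}2$, $k\geq n$ and $k+d<\frac{3n+1}2$. The theorem also applies, for instance, to all Grassmannians of dimension at least two in their Pl\"ucker embeddings.

We outline the proof of the upper bound for $Y_k$, with $k\geq n$. Blow up a point where $n$ of the hyperplanes meet. The lines through that point become the fibers of a ruling. The boundary divisor now has $m=k+1-n$ \emph{horizontal} components, each meeting a fiber once, and $n$ \emph{vertical} components, which are unions of fibers. We give the vertical components large weight in the symplectic class, so that short Reeb orbits wind only around the horizontal ones.

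Next we count curves in a concave neighborhood of the divisor which meet each horizontal component at most once and have intersection number zero with the vertical ones. Action and homology force the ends of these curves, and of all their degenerations, to be distinct simple orbits. Classical transversality therefore applies, and the count defines a cycle without reference to an augmentation. Finally, we evaluate the point constraint on this cycle by sliding the point toward a vertical component. Near that component the only curves are closed spheres in the fiber class, and their count is nonzero.

\subsection{Arbitrary arrangements}

The upper bound does not require general position.

\begin{thm}[Theorems \ref{thm:arr} and \ref{thm:moduli}]
Let $X$ be the complement of any $k$ distinct hyperplanes in $\CP^n$, $n\geq2$, and suppose that some point lies on $\mu\geq1$ of them. Then $\Pl(\partial X)\leq k-\mu+1$. For the moduli space of $r\geq5$ points on a line, $\Pl(\partial M_{0,r})=r-1$.
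\end{thm}

\subsection{The topology of exact fillings}

Placing point constraints on the divisor also gives information about the fillings themselves.

\begin{thm}[Theorem \ref{thm:fill}]\label{thm:fillintro}
Let $n\geq3$ and $k\geq1$. Every exact filling of $Y_k$ has the same integral cohomology ring and the same fundamental group as $X_k$.
\end{thm}

For $k\leq n+1$ even the diffeomorphism type is known to be unique. This is due to Eliashberg, Floer and McDuff \cite{McD} for $k=1$, to Barth, Geiges and Zehmisch \cite{BGZ} for $k\leq n$, and to Bowden, Gironella and Moreno \cite{BGM} and Geiges, Kwon and Zehmisch \cite{GKZ} for $k=n+1$. Our methods leave the following open.

\begin{ques}
For $n\geq3$ and $k\geq n+2$, is every exact filling of $Y_k$ diffeomorphic to the standard one?
\end{ques}

\subsection{Comparison with earlier work}

That $X_k$ does not embed exactly in $X_l$ for $k>\max\{l,n\}$ was proved by Ganatra and Siegel \cite{GS} and by Moreno and Zhou \cite{MZ}. That statement concerns one filling of $Y_l$, while Corollary \ref{cor:main} excludes an exact embedding into any exact filling. The difference matters in general: \cite{MZ} contains affine varieties whose own augmentation has finite order but whose boundary has infinite planarity. In the range \eqref{eq:oldrange}, Moreno and Zhou control augmentations by energy and parity arguments. Our lower bounds follow their method, and the new part of each formula is the upper bound.

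Several ingredients come from elsewhere. We use McLean's normal form near a normal crossings divisor \cite{McL1}, with the description of orbits by winding vectors given by Ganatra and Pomerleano \cite[\S2]{GP}. Counting curves with a prescribed intersection vector and too little energy to form sphere bubbles is a technique of \cite[\S3]{GP}. The principle that curves without positive ends in a non-exact cobordism define a Maurer--Cartan element appears in \cite{CL,Si,MZ2}. Locating curves by putting point constraints on a divisor, and excluding extra convex boundary components by the maximum principle, go back to \cite{McD}.

\subsection{Overview of paper}

In \S\ref{sec:planarity} we recall planarity and give an algebraic criterion for an upper bound. In \S\ref{sec:cap} we introduce ruled pairs, state the general upper bound (Theorem \ref{thm:upper}), and study the relevant orbits and curves. The bound is proved in \S\ref{sec:cycle} and applied in \S\ref{sec:comp}. Section \ref{sec:fill}, which is independent of the others, proves Theorem \ref{thm:fillintro}.

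\subsection*{Conventions}

Varieties are complex, and $n\geq2$ is their complex dimension. A cobordism from $Y_-$ to $Y_+$ has concave boundary $Y_-$ and convex boundary $Y_+$. An exact filling is a connected Liouville domain. We write $[m]=\{1,\dots,m\}$. The notation $\{S_1,\dots,S_j\}\vdash S$ denotes an unordered partition of $S$ into nonempty subsets; the empty set has one partition, with $j=0$.

\section{Planarity}\label{sec:planarity}

This section collects what we need from \cite{MZ}. It also reduces an upper bound for planarity to two identities in which no augmentation appears.

\subsection{The algebraic framework}

We follow \cite[\S2]{MZ}. Let $V$ be a $\Z/2$-graded rational vector space and $SV$ its graded symmetric algebra. Set $EV=\bigoplus_{j\geq1}S^j(SV)$. Monomials in $SV$ are called \emph{words}, and products $w_1\odot\dots\odot w_j\in EV$ of words are called \emph{sentences}. We write $1\in EV$ for the sentence consisting of one empty word.

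Suppose given maps $p^{j,l}\colon S^jV\to S^lV$ for $j\geq1$ and $l\geq0$, with only finitely many nonzero on each input. Define $p^j(w_1,\dots,w_j)\in SV$ as follows: choose one letter from each word, apply $\sum_lp^{j,l}$ to these letters, multiply by the remaining letters, and sum over all choices with Koszul signs. Then put
\begin{equation}\label{eq:hat}
\widehat p\,(w_1\odot\dots\odot w_r)=\sum_{\emptyset\neq I\subset[r]}\pm\,p^{|I|}\bigl((w_i)_{i\in I}\bigr)\odot\bigodot_{i\notin I}w_i .
\end{equation}
A \emph{$BL_\infty$ structure} is an odd family $p^{j,l}$ with $\widehat p^{\,2}=0$. An even \emph{pointed map} is an even family $p_\bullet^{j,l}$ whose operator $\widehat p_\bullet$, defined by the same formula, commutes with $\widehat p$.

An \emph{augmentation} $\epsilon$ is a $BL_\infty$ morphism to the zero vector space. It determines a linear automorphism $F_\epsilon$ of $EV$, and we use only the following properties of this automorphism.
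\begin{enumerate}
\item[(A1)] $F_\epsilon$ does not increase the number of words, and $F_\epsilon(1)=1$.
\item[(A2)] The operators $\widehat p_\epsilon=F_\epsilon\widehat pF_\epsilon^{-1}$ and $\widehat p_{\bullet,\epsilon}=F_\epsilon\widehat p_\bullet F_\epsilon^{-1}$ have the form \eqref{eq:hat} for families $p_\epsilon^{j,l}$ and $p_{\bullet,\epsilon}^{j,l}$. Moreover $p_\epsilon^{j,0}=0$ for all $j$.
\end{enumerate}
The maps $p_\epsilon^{j,1}$ form an $L_\infty$ structure, with bar differential $\widehat\ell_\epsilon$ on $B^mV=\bigoplus_{j=1}^mS^jV$. The maps $p_{\bullet,\epsilon}^{j,0}$ give a chain map $\widehat\ell_{\bullet,\epsilon}\colon B^mV\to\Q$. The \emph{order} of $\epsilon$ is the least $m$ for which this map is nonzero on homology, or $\infty$ if there is no such $m$.

\begin{lem}\label{lem:algebra}
Let $x,y\in EV$, where $x$ is a combination of sentences with at most $m$ words. Suppose that
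\begin{equation}\label{eq:criterion}
\widehat p\,x=0,\qquad \widehat p_\bullet x=c\cdot1+\widehat p\,y,\qquad c\neq0 .
\end{equation}
Then every augmentation has order at most $m$.
\end{lem}

\begin{proof}
Let $\pi\colon EV\to\bigoplus_{j\geq1}S^jV$ be the projection onto sentences in which every word has exactly one letter. Let $\tau\colon EV\to\Q$ be the coefficient of $1$.

A component with $l$ outputs merges nonempty words $w_i$ into a word of length $l+\sum_i(|w_i|-1)$. For $\widehat p_\epsilon$ we have $l\geq1$ by (A2). This length is therefore never zero, and it equals one only if $l=1$ and every $|w_i|=1$. For $\widehat p_{\bullet,\epsilon}$ the length is zero only if $l=0$ and every $|w_i|=1$. Hence
\[
\pi\,\widehat p_\epsilon=\widehat\ell_\epsilon\,\pi,\qquad \tau\,\widehat p_\epsilon=0,\qquad \tau\,\widehat p_{\bullet,\epsilon}=\widehat\ell_{\bullet,\epsilon}\,\pi .
\]
It follows from these identities and (A1) that $z=\pi F_\epsilon x$ is a cycle in $B^mV$, and that
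\[
\widehat\ell_{\bullet,\epsilon}\,z=\tau F_\epsilon(c\cdot1+\widehat p\,y)=c+\tau\,\widehat p_\epsilon F_\epsilon y=c.\qedhere
\]
\end{proof}

\subsection{Planarity of contact manifolds}

Let $Y$ be a closed connected contact manifold of dimension $2n-1$. Choose a nondegenerate contact form, a compatible $\R$-invariant almost complex structure on $\R\times Y$, and a point $y_0\in Y$. Let $V$ have one generator $q_\gamma$ for each good closed Reeb orbit $\gamma$, of degree $\mathrm{CZ}(\gamma)+n-3$ modulo two.

Using Pardon's virtual techniques \cite{Pa}, Moreno and Zhou \cite[\S3]{MZ} construct a $BL_\infty$ structure and an even pointed map on $V$. The map $p^{j,l}$ counts connected rational curves of index one in $\R\times Y$, modulo translation, with $j$ positive and $l$ negative ends. The map $p_\bullet^{j,l}$ counts rigid connected rational curves with a marked point sent to $(0,y_0)$. The \emph{planarity} $\Pl(Y)$ is the supremum of the orders of all augmentations, or $0$ if there are none. We use the following results of \cite[\S\S1, 3, 5]{MZ}.
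\begin{enumerate}
\item[(P1)] $\Pl(Y)$ is independent of the choices. If there is an exact cobordism from $Y_-$ to $Y_+$, then $\Pl(Y_-)\leq\Pl(Y_+)$. If $Y$ has an exact filling, then $\Pl(Y)\geq1$.
\item[(P2)] If $Y$ has an exact filling which is not $j$-uniruled in the sense of \cite{McL2}, then $\Pl(Y)\geq j+1$.
\item[(P3)] If a compactified moduli space of virtual dimension zero is cut out transversely, then its virtual count is its signed count of points.
\end{enumerate}

\subsection{Boundaries of affine varieties}

Let $s$ be a nonzero section of an ample line bundle, with a positively curved metric, on a smooth projective variety. Let $X=\{s\neq0\}$. The function $\phi=-\log\|s\|$ is exhausting and strictly plurisubharmonic on $X$, and it has finitely many critical values. For $R\gg0$ the set $\{\phi\leq R\}$ is a Liouville domain, whose boundary we denote by $\partial X$.

Other presentations of $X$, and the deformation used in \S\ref{sec:orbits}, give domains with exact symplectomorphic completions \cite{EG,Se,McL1}. Their boundaries are joined by exact cobordisms in both directions. Neither $\Pl(\partial X)$ nor the existence of exact cobordisms to or from $\partial X$ depends on these choices.

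The next two lemmas are standard; compare \cite[\S7]{MZ} and \cite{McL2}.

\begin{lem}\label{lem:perturb}
Let $s_t$ be a smooth family of nonzero sections. For all sufficiently small $t$ there is an exact cobordism from $\partial\{s_0\neq0\}$ to $\partial\{s_t\neq0\}$.
\end{lem}

\begin{proof}
Put $\phi_t=-\log\|s_t\|$ and fix $R$ above the critical values of $\phi_0$. For small $t$ the hypersurfaces $\{\phi_t=R\}$ are regular, so they are contactomorphic by Gray's theorem. The cobordism is $\{R\leq\phi_t\leq R'\}$ for $R'\gg0$.
\end{proof}

\begin{lem}\label{lem:lower}
Let $X=N\setminus\D$ be affine, where $N$ is smooth and projective and $\D$ is a simple normal crossings divisor. Let $e\geq0$ be an integer. If $(K_N+\D)\cdot\Sigma\geq e$ for every rational curve $\Sigma\not\subset\D$, then $\Pl(\partial X)\geq e+2$.
\end{lem}

\begin{proof}
Otherwise the Liouville domain of $X$ is $(e+1)$-uniruled, by (P2). By \cite[Theorem 2.5]{McL2}, $X$ is then covered by nonconstant algebraic maps from $\CP^1$ with at most $e+1$ points removed. These maps form countably many families, so one family is dominant. After cutting down its base and making an \'etale base change, we obtain a dominant morphism $f\colon\CP^1\times B\to N$. Here $B$ is smooth of dimension $n-1$, and $f^{-1}(\D)$ is supported on a union $\Delta$ of at most $e+1$ disjoint sections.

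Pulling back logarithmic $n$-forms gives a nonzero map of line bundles $f^*(K_N+\D)\to K_{\CP^1\times B}+\Delta$. On a general fiber the source has degree at least $e$ and the target has degree at most $e-1$. This is a contradiction.
\end{proof}

\section{Curves in the cap of a ruled pair}\label{sec:cap}

We now isolate the hypotheses under which we can construct elements satisfying \eqref{eq:criterion}. The main point of this section is that the curves we need, and all of their degenerations, are somewhere injective.

\subsection{Ruled pairs}

Let $N$ be a smooth projective variety and $\D=D_1\cup\dots\cup D_r$ a simple normal crossings divisor. Let $\kappa_i$ be positive integers such that $\sum\kappa_iD_i$ is ample, and let $\omega$ be a K\"ahler form in this class. Put $X=N\setminus\D$.

For a $2$-chain $A$ whose boundary misses $\D$, write $A\cdot\D=(A\cdot D_i)_i\in\Z^r$. Fix $1\leq m<r$ and regard $\Z^m$ as the first $m$ coordinates of $\Z^r$. For $S\subset[m]$ let $\one_S$ be its indicator vector, and put $\one=\one_{[m]}$. We call $D_1,\dots,D_m$ \emph{horizontal} and the other components \emph{vertical}.

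\begin{defn}\label{def:ruled}
The pair $(N,\D)$, with its weights, is \emph{$m$-ruled} if the following hold.
\begin{enumerate}
\item[(R1)] $\kappa_i=1$ for $i\leq m$, and $\kappa_i\geq m+2$ for $i>m$.
\item[(R2)] $\omega(A)\in m\Z$ for every $A\in H_2(N;\Z)$.
\item[(R3)] If $A\in H_2(N;\Z)$ has $A\cdot D_i=0$ for all $i>m$, then $A\cdot\D\in\Z\one$.
\item[(R4)] Every class $A$ with $A\cdot\D=\one$ has $c_1(A)=2$, and the genus zero Gromov--Witten invariants of these classes satisfy
\[
c:=\sum_{A\cdot\D=\one}\langle\pt\rangle_A\neq0 .
\]
\end{enumerate}
\end{defn}

The classes in (R4) have area $m$, the least positive area allowed by (R2). Spheres in these classes are therefore simple and cannot bubble. So $c$ is an ordinary signed count, invariant under deformations of $\omega$ within its cohomology class \cite{MS}.

\begin{thm}\label{thm:upper}
If $(N,\D)$ is $m$-ruled, then $\Pl(\partial X)\leq m$.
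\end{thm}

We fix an $m$-ruled pair until the end of \S\ref{sec:cycle}, where this theorem is proved.

\subsection{Short Reeb orbits}\label{sec:orbits}

Put $\eta=1/(10m)$. Write $T(\gamma)$ for the period of a closed Reeb orbit, and call $\gamma$ \emph{short} if $T(\gamma)\leq m+1$. For $\vv\in\Z^m_{\geq0}$ put $|\vv|=\sum v_i$.

\begin{lem}\label{lem:orbits}
After a deformation of $\omega$ within its cohomology class, there is a Liouville domain $\bar X\subset X$ representing $X$, whose boundary $Y$ has a nondegenerate contact form $\alpha$ with the following property. For each short orbit $\gamma$ there are a disc $\Delta_\gamma$ in $N$ with boundary $-\gamma$ and a nonzero vector $\vv(\gamma)\in\Z^m_{\geq0}$ such that
\begin{equation}\label{eq:period}
\Delta_\gamma\cdot\D=\vv(\gamma),\qquad (1-\eta)|\vv(\gamma)|<T(\gamma)<(1+\eta)|\vv(\gamma)| .
\end{equation}
These conditions determine $\vv(\gamma)$.
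\end{lem}

\begin{proof}
We use the normal form of \cite[\S5]{McL1}, as presented in \cite[\S\S2.1--2.2]{GP}. After the deformation, a neighborhood of each stratum $\bigcap_{i\in I}D_i$ is fibered by products of discs, with squared radii $\rho_i$ and angles $\varphi_i$. A primitive $\theta$ of $\omega$ on $X$ restricts on each fiber to
\[
\sum_{i\in I}\Bigl(\frac{\rho_i}2-\frac{\kappa_i}{2\pi}\Bigr)d\varphi_i .
\]
For small $\delta>0$, rounding the corners of the complement of $\bigcup_i\{\pi\rho_i<\delta\kappa_i\}$ gives a Liouville domain. The Reeb flow on its boundary preserves the fibers. It rotates each disc clockwise at a nonnegative speed, and the speed in the $i$th disc vanishes unless $\pi\rho_i<\delta\kappa_i$.

A closed orbit thus winds $v_i\geq0$ times around $D_i$. Its reverse bounds a disc in a fiber, with intersection vector $(v_i)$. Its period is $\sum v_i(\kappa_i-\pi\rho_i)$, which lies between $(1-\delta)\sum\kappa_iv_i$ and $\sum\kappa_iv_i$. Choose $\delta<\eta$ with $(1-\delta)(m+2)>m+1$. By (R1), short orbits have $v_i=0$ for $i>m$, and they satisfy \eqref{eq:period}.

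Now perturb the boundary along the Liouville flow to make the contact form nondegenerate. If the perturbation is small enough, the Arzel\`a--Ascoli theorem shows that each short orbit is close to a short orbit of the old form, with nearly the same period. Adding a thin annulus in $X$ to the old disc gives $\Delta_\gamma$.

Finally, suppose that $\vv$ and $\vv'$ both satisfy \eqref{eq:period}. By (R3), their difference is a multiple of $\one$. Also
\[
\bigl||\vv|-|\vv'|\bigr|<\frac{2\eta(m+1)}{1-\eta}<1 .
\]
Hence $\vv=\vv'$.
\end{proof}

By uniqueness, $\vv(\gamma^j)=j\,\vv(\gamma)$ whenever the iterate $\gamma^j$ is short. We extend $T$ and $\vv$ additively to finite collections of short orbits, in which repetitions are allowed.

For $\emptyset\neq S\subset[m]$, an \emph{$S$-set} is a collection $\Gamma$ of short orbits with $\vv(\Gamma)=\one_S$. The vectors of its members are the indicator vectors of a partition of $S$. In particular, \emph{the orbits in an $S$-set are simple and pairwise distinct}.

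\begin{lem}\label{lem:conserve}
Let $\emptyset\neq S\subset[m]$, and let $\Gamma$ be a collection of orbits with $T(\Gamma)<(1+\eta)|S|$. Suppose that $\one_S-\vv(\Gamma)=A\cdot\D$ for some $A\in H_2(N;\Z)$. Then either $\Gamma$ is an $S$-set, or $\Gamma=\emptyset$ and $S=[m]$.
\end{lem}

\begin{proof}
The orbits in $\Gamma$ are short, and \eqref{eq:period} gives $|\vv(\Gamma)|<\frac{1+\eta}{1-\eta}|S|<|S|+1$. By (R3) we have $\one_S-\vv(\Gamma)=d\one$ for an integer $d$. Summing the coordinates gives
\[
0\leq|S|-|\vv(\Gamma)|=dm\leq m .
\]
The cases $d=0$ and $d=1$ are the two alternatives.
\end{proof}

\subsection{Types of curves and their degenerations}

Let $C=N\setminus\operatorname{int}\bar X$ be the cap, and let $\widehat C=C\cup((-\infty,0]\times Y)$ be its completion. Choose an $\R$-invariant almost complex structure $J_\infty$ on $\R\times Y$ compatible with $\alpha$. Choose a compatible almost complex structure $J$ on $\widehat C$ which agrees with $J_\infty$ on the end and preserves every $TD_i$. This is possible in the normal form above \cite[\S2.2]{GP}.

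A \emph{curve} will be a nonconstant finite energy holomorphic map from a sphere with finitely many punctures, possibly none, taken up to reparametrization. A curve not contained in $D_i$ meets $D_i$ positively \cite[\S7]{CM}. If $u$ is a curve in $\widehat C$ with negative ends $\Gamma$, Stokes' theorem gives
\begin{equation}\label{eq:stokes}
w(u):=\sum_i\kappa_i\,(u\cdot D_i)=\int_{u^{-1}(C)}u^*\omega+\int_{u^{-1}((-\infty,0]\times Y)}u^*d\alpha+T(\Gamma).
\end{equation}
Thus $w(u)>0$ and $T(\Gamma)\leq w(u)$. A bound on $w(u)$ is an energy bound, so the compactness theorem of \cite{BEHWZ} applies.

\begin{defn}
Let $\emptyset\neq S\subset[m]$. A curve $u$ in $\widehat C$ has \emph{type $S$} if $u\cdot\D=\one_S$. A curve in $\R\times Y$ has \emph{type $S$} if its positive ends form an $S$-set.
\end{defn}

\begin{lem}\label{lem:type}
Let $u$ be a curve of type $S$. Either its negative ends form an $S$-set, or $S=[m]$ and $u$ has no negative ends. In both cases $u$ is somewhere injective.
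\end{lem}

\begin{proof}
Let $\Gamma$ be the negative ends. We have $T(\Gamma)<(1+\eta)|S|$. In $\widehat C$ this follows from \eqref{eq:stokes}. In $\R\times Y$ it holds because $T(\Gamma)$ is at most the total period of the positive ends. Retract $u$ into $C$ or $Y$ and close up its ends with the discs $\pm\Delta_\gamma$. The resulting cycle in $N$ has intersection vector $\one_S-\vv(\Gamma)$, so Lemma \ref{lem:conserve} gives the first assertion.

If $u$ has punctures, then its positive ends or its negative ends are a nonempty collection of distinct simple orbits. So $u$ is not a multiple cover. If $u$ has no punctures, it is a sphere of area $m$, and it is simple by (R2).
\end{proof}

\begin{lem}\label{lem:building}
Consider a holomorphic building which is a limit of curves of type $S$, or more generally any connected genus zero building with the same ends and homology class as such a curve. One of the following holds.
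\begin{enumerate}
\item[(i)] $S=[m]$, and the only nonconstant component is a closed sphere of type $[m]$ in $\widehat C$.
\item[(ii)] Every nonconstant component has punctures and has some type $S'\subset S$. The components in any one level have pairwise disjoint types.
\end{enumerate}
\end{lem}

\begin{proof}
First suppose that the top level lies in $\widehat C$. The intersection vectors of its nonconstant components add up to $\one_S$. Their weights $w$ are positive and add up to $|S|\leq m$. A closed component has weight at least $m$, by (R2). If there is one, it is therefore the only nonconstant component of the top level, and there are no lower levels. This is case (i).

Otherwise every nonconstant component of the top level has a puncture, so none lies in $\D$. Their intersection vectors are then nonnegative, and so they are the indicator vectors of a partition of $S$. By Lemma \ref{lem:type}, the negative ends of the top level form an $S$-set.

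Now consider a level in $\R\times Y$ whose positive ends form an $S$-set. Each nonconstant component has a positive end, so the components have types, and these types partition $S$. By Lemma \ref{lem:type}, the negative ends of the level form an $S$-set or are absent. Descending through the levels proves (ii). This last argument also covers buildings that lie entirely in $\R\times Y$.
\end{proof}

\subsection{Transversality and the point constraint}\label{sec:trans}

In case (ii) of Lemma \ref{lem:building}, the components of each level are somewhere injective. No two of them agree, even up to translation, because their types are disjoint. A curve of type $S$ in $\widehat C$ meets $\D$, so it enters the open set $\operatorname{int}C\setminus\D$ unless it is a sphere contained in $\D$.

The usual transversality theorems therefore apply; see \cite{Dr}, \cite[Lectures 7--8]{We} and, for nodes, \cite[Chapter 6]{MS}. We take $J_\infty$ generic, and then take $J$ generic by a perturbation in $\operatorname{int}C\setminus\D$. Every curve having a type is then regular, except possibly for spheres in $\D$, and the matching conditions at nodes between curves of disjoint types are transverse.

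Fix a vertical component, say $D_r$, and a point $o_0\in D_r$. Extend $J|_C$ to a compatible almost complex structure $J_N$ on $N$.

\begin{lem}\label{lem:local}
There is a neighborhood $O$ of $o_0$ with the following properties.
\begin{enumerate}
\item[(a)] A curve of any type in $\widehat C$ which meets $O$ is a closed sphere of type $[m]$ contained in $C$.
\item[(b)] A $J_N$-holomorphic sphere in $N$ with intersection vector $\one$ which meets $O$ is contained in $C$.
\end{enumerate}
Consequently, for generic $o\in O\setminus\D$, the signed count of curves of type $S$ in $\widehat C$ through $o$ is $c$ if $S=[m]$, and there are no such curves otherwise.
\end{lem}

\begin{proof}
Take a sequence of curves of type $S$ through points converging to $o_0$, and pass to a limit building. Some nonconstant component of its top level passes through $o_0$. By Lemma \ref{lem:building} this component has intersection number zero with $D_r$, so it is contained in $D_r$. We are therefore in case (i), and the sequence converges to a sphere in $D_r\subset\operatorname{int}C$. This proves (a).

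For (b), a sequence of spheres of the minimal area $m$ has a subsequence converging to a single sphere. If this sphere passes through $o_0$, it lies in $D_r$ for the same reason.

By (a) and (b), the curves in $\widehat C$ through $o$ that have a type are exactly the $J_N$-holomorphic spheres through $o$ with intersection vector $\one$. They are not contained in $\D$, so they are regular. For generic $o$ their signed count is the invariant $c$ of (R4).
\end{proof}

By Sard's theorem we can now make the following choices, transverse to the evaluation maps of all the regular smooth and nodal curves above:
\begin{itemize}
\item a point $y_0\in Y$ which lies on no closed Reeb orbit;
\item a point $o\in O\setminus\D$ as in Lemma \ref{lem:local};
\item a path $\sigma\colon(-\infty,0]\to\widehat C\setminus\D$ with $\sigma(0)=o$ and $\sigma(t)=(t,y_0)$ for $t\ll0$.
\end{itemize}
We use $\alpha$, $J_\infty$ and $y_0$ to define $p$ and $p_\bullet$.

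Consider a compactified moduli space of virtual dimension zero which defines a coefficient of $p^{j,l}$ or $p^{j,l}_\bullet$ whose inputs form an $S$-set. By Lemma \ref{lem:building}, all of its strata are regular. Its broken and nodal strata have negative dimension and are empty. By (P3), \emph{these coefficients are signed counts of curves}. No multiplicities or symmetry factors occur, since the positive ends are distinct simple orbits, and so are the negative ends.

\section{The cycle defined by the cap}\label{sec:cycle}

In this section we count curves in $\widehat C$ to produce the elements $x$ and $y$ of Lemma \ref{lem:algebra}. We first prove identities for connected curves of each type, and then sum over partitions of $[m]$.

\subsection{Moduli spaces and their boundaries}

For $\emptyset\neq S\subset[m]$ and a collection of orbits $\Gamma$, let $\mathcal M_S(\Gamma)$ be the moduli space of curves of type $S$ in $\widehat C$ with negative ends $\Gamma$. Let $\mathcal M_S^\sigma(\Gamma)$ be the moduli space of triples $(u,z,t)$, where $u$ is such a curve, $z$ is a marked point, and $u(z)=\sigma(t)$. We orient these spaces by the coherent orientations used to define $p$ and $p_\bullet$ \cite{BM,Pa}.

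We only use the components of expected dimension zero or one. Spheres in $\D$ occur neither in these components nor in their compactifications. Indeed, by (R4) a closed sphere of type $[m]$ has index $2n-2\geq2$. Hence $\Gamma\neq\emptyset$ for the relevant components of $\mathcal M_S(\Gamma)$, which excludes case (i) of Lemma \ref{lem:building}. For $\mathcal M^\sigma_S(\Gamma)$, the sphere in case (i) meets $\sigma$, so it does not lie in $\D$.

All strata of these compactifications are therefore regular. Each node has codimension two, and each nontrivial connected curve in a symplectization level has codimension one. In particular, the zero-dimensional components are finite. Writing $\#$ for their signed counts and $q_\Gamma=\prod_{\gamma\in\Gamma}q_\gamma$, we define elements of $SV$ by
\begin{equation}\label{eq:xy}
x_S=\sum_\Gamma\#\mathcal M_S(\Gamma)\,q_\Gamma,\qquad
y_S=\sum_\Gamma\#\mathcal M^\sigma_S(\Gamma)\,q_\Gamma .
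\end{equation}
The sums are finite because there are finitely many short orbits. The index of a curve in $\widehat C$ has the same parity as $q_\Gamma$, so $x_S$ is even and $y_S$ is odd.

\begin{lem}\label{lem:identities}
Put $c_S=c$ if $S=[m]$ and $c_S=0$ otherwise. For every nonempty $S\subset[m]$,
\begin{equation}\label{eq:mc}
\sum_{\{S_1,\dots,S_j\}\vdash S}p^j(x_{S_1},\dots,x_{S_j})=0 .
\end{equation}
Moreover, with a suitable overall sign in the definition of the $y_S$,
\begin{multline}\label{eq:pointed}
\sum_{\{S_1,\dots,S_j\}\vdash S}p_\bullet^j(x_{S_1},\dots,x_{S_j})\\
=\pm c_S+\sum_{\emptyset\neq S_0\subset S}\ \sum_{\{S_1,\dots,S_j\}\vdash S\setminus S_0}p^{j+1}(y_{S_0},x_{S_1},\dots,x_{S_j}).
\end{multline}
\end{lem}

\begin{proof}
Fix $\Gamma$, and consider a limit building at an end of the one-dimensional part of $\mathcal M_S(\Gamma)$. By the codimension count it has no nodes, and it has exactly one nontrivial curve $v$ in the symplectization. This curve has index one. The top level consists of rigid curves $u_1,\dots,u_j$, whose types form a partition $\{S_1,\dots,S_j\}$ of $S$. The building is connected and has genus zero, so $v$ is attached to exactly one negative end of each $u_i$.

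Conversely, every such building is regular. By the gluing theorem (see \cite[\S5]{Pa}), it is the limit of exactly one end of $\mathcal M_S(\Gamma)$; there is no choice of gluing angle because the orbits are simple. The positive ends of $v$ form an $S'$-set for some $S'\subset S$. By \S\ref{sec:trans}, the signed count of these buildings is thus the coefficient of $q_\Gamma$ on the left of \eqref{eq:mc}. It vanishes because it counts the boundary of a compact oriented one-manifold.

Next consider the one-dimensional part of $\mathcal M^\sigma_S(\Gamma)$. The same compactness and gluing arguments show that its boundary has three parts.
\begin{enumerate}
\item At $t=0$ we have curves through $o$. By Lemma \ref{lem:local} these occur only for $S=[m]$ and $\Gamma=\emptyset$, and they contribute $\pm c$.
\item At a finite $t<0$, an index one curve breaks off in the symplectization, while the marked point stays on a curve of some type $S_0$ in the top level. These buildings are counted by the double sum in \eqref{eq:pointed}.
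\item As $t\to-\infty$, the marked point moves to a symplectization level, where it lies on $\R\times\{y_0\}$. Since $y_0$ is on no closed orbit, the marked curve is not a trivial cylinder. It is therefore the only nontrivial curve in the symplectization. After translation it is a rigid curve through $(0,y_0)$, attached to one end of each of several rigid unmarked curves in $\widehat C$. These buildings are counted by the left side of \eqref{eq:pointed}.
\end{enumerate}
The total signed count is zero. By coherence of the orientations, the signs within each part are the Koszul signs, up to a common sign for that part which does not depend on $S$ or $\Gamma$. This gives \eqref{eq:pointed}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}

Define elements of $EV$ by
\begin{align*}
x&=\sum_{\{S_1,\dots,S_j\}\vdash[m]}x_{S_1}\odot\dots\odot x_{S_j},\\
y&=\sum_{\emptyset\neq S_0\subset[m]}\ \sum_{\{S_1,\dots,S_j\}\vdash[m]\setminus S_0}y_{S_0}\odot x_{S_1}\odot\dots\odot x_{S_j}.
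\end{align*}
Every sentence in $x$ has at most $m$ words.

Apply \eqref{eq:hat} to $x$, and group the terms according to the union $S$ of the blocks on which the operation acts. In $\widehat p\,x$, each group contains the left side of \eqref{eq:mc} as a factor. Hence $\widehat p\,x=0$.

In $\widehat p_\bullet x$, each group contains the left side of \eqref{eq:pointed} as a factor. Substitute the right side. The constant term occurs only for $S=[m]$, when no other words remain, so it contributes $\pm c\cdot1$. The other terms are exactly the terms of $\widehat p\,y$ in which the operation involves the factor $y_{S_0}$. The remaining terms of $\widehat p\,y$ sum to zero by \eqref{eq:mc}. Therefore
\[
\widehat p_\bullet x=\pm c\cdot1+\widehat p\,y .
\]
Since $c\neq0$, Lemma \ref{lem:algebra} shows that every augmentation has order at most $m$. \qed

\section{Computations of planarity}\label{sec:comp}

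To apply Theorem \ref{thm:upper} we must find a ruled compactification. In each case below a single blow-up provides one.

\subsection{Fano manifolds covered by lines}

\begin{thm}\label{thm:fano}
Let $M\subset\CP^a$ be a smooth projective variety covered by lines, with $-K_M$ numerically equivalent to $\iota H$ and $\iota\geq3$. Let $X$ be the complement in $M$ of $k\geq1$ general hyperplanes $H_1,\dots,H_k$. Then
\[
\Pl(\partial X)=\max\{1,\,k+2-\iota\}.
\]
\end{thm}

\begin{proof}
We begin with the lower bound. By (P1), $\Pl(\partial X)\geq1$. If $k\geq\iota$, the log canonical class $(k-\iota)H$ has degree at least $k-\iota$ on every curve. Lemma \ref{lem:lower} then gives $\Pl(\partial X)\geq k+2-\iota$.

Let $s_i$ be an equation of $H_i$, and let $s_{k+1}$ be a further general linear form. Lemma \ref{lem:perturb}, applied to $s_1\cdots s_k(s_1+ts_{k+1})$, gives an exact cobordism from the boundary for $k$ hyperplanes to the boundary for $k+1$ hyperplanes. By (P1), it is therefore enough to prove the upper bound when $k\geq\iota-1$. Put $m=k+2-\iota\geq1$.

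Lines through a general point $z\in M$ are free, and they form a closed subvariety of dimension $\iota-2$ in $\mathbb P(T_zM)$ \cite[II.3]{Ko}. In particular $\iota\leq n+1$, with equality only if $M$ is a linear space. Let $\Lambda=H_1\cap\dots\cap H_{\iota-1}$. The intersection $M\cap\Lambda$ is smooth, of codimension $\iota-1\geq2$ in $M$. It is connected, by Bertini's theorem if $\iota\leq n$, and because it is a point if $\iota=n+1$.

Let $N$ be the blow-up of $M$ along $M\cap\Lambda$, with exceptional divisor $E$. Then $X=N\setminus\D$ for a simple normal crossings divisor $\D$. As horizontal components we take $E$ and the preimages of $H_\iota,\dots,H_k$. There are $m$ of these. The vertical components are the proper transforms of $H_1,\dots,H_{\iota-1}$, each of class $H-E$.

Give the horizontal components weight one. Give the vertical components weights at least $m+2$ whose sum $\kappa$ is congruent to $1$ modulo $m$. Then
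\begin{equation}\label{eq:class}
\sum\kappa_iD_i=(m-1)H+E+\kappa(H-E)=mH+(\kappa-1)(H-E).
\end{equation}
This class is ample, because $H$ and $H-E$ embed $N$ in $\CP^a\times\CP^{\iota-2}$. It is also divisible by $m$. Thus (R1) and (R2) hold. If $A\cdot(H-E)=0$, then $A\cdot H=A\cdot E$, which gives (R3).

Numerically, $-K_N=\iota H-(\iota-2)E$. A class with $A\cdot\D=\one$ has $A\cdot H=A\cdot E=1$, so $c_1(A)=2$. We compute $c$ using the integrable complex structure. A rational curve in such a class through a general point is free. The pullback of $TN$ to it is therefore $\mathcal O(2)\oplus\mathcal O^{n-1}$, so the curve is regular and contributes $+1$.

It remains to find one such curve through a general point $z$. The lines of $\CP^a$ through $z$ which meet $\Lambda$ form a linear subspace of codimension $\iota-2$ in $\mathbb P(T_z\CP^a)$. This subspace meets the $(\iota-2)$-dimensional variety of lines of $M$ through $z$. We obtain a line in $M$ through $z$ which meets $\Lambda$. Since $z\notin\Lambda$, the intersection is one reduced point. The proper transform of this line has $A\cdot H=A\cdot E=1$, so $c>0$.

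Hence $(N,\D)$ is $m$-ruled, and Theorem \ref{thm:upper} gives $\Pl(\partial X)\leq m$.
\end{proof}

Taking $M=\CP^n$ and $\iota=n+1$ proves Theorem \ref{thm:main}.

\begin{cor}\label{cor:cob}
There is an exact cobordism from $Y_k$ to $Y_l$ if and only if $k\leq\max\{l,n\}$.
\end{cor}

\begin{proof}
If $k>\max\{l,n\}$, then $\Pl(Y_k)=k+1-n>\Pl(Y_l)$, and (P1) rules out a cobordism.

The constructions are known \cite{GS,MZ}. For $k\leq l$, compose the cobordisms given by Lemma \ref{lem:perturb}. For $k\leq n$, the subcritical domain of $X_k=(\C^*)^{k-1}\times\C^{n-k+1}$ embeds exactly in $X_1=\C^n$. This gives a cobordism from $Y_k$ to $Y_1$, and hence to every $Y_l$.
\end{proof}

\subsection{Arbitrary arrangements and moduli of points}

\begin{thm}\label{thm:arr}
Let $X$ be the complement of $k$ distinct hyperplanes in $\CP^n$. If a point $z$ lies on $\mu\geq1$ of them, then $\Pl(\partial X)\leq k-\mu+1$.
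\end{thm}

\begin{proof}
Perturb the arrangement so that the $\mu$ chosen hyperplanes are general among hyperplanes through $z$, and the others are general. By Lemma \ref{lem:perturb} and (P1), it suffices to treat the perturbed arrangement.

Blow up $z$. The total transform of the arrangement has simple normal crossings. Take as horizontal components the exceptional divisor $E$ and the $k-\mu$ hyperplanes missing $z$, so that $m=k-\mu+1$. The remaining $\mu$ components have class $H-E$. With weights chosen as in \eqref{eq:class}, conditions (R1)--(R3) hold as before. The only class with $A\cdot\D=\one$ is that of the proper transform of a line through $z$. It has $c_1(A)=2$ and $\langle\pt\rangle_A=1$. So Theorem \ref{thm:upper} applies.
\end{proof}

\begin{thm}\label{thm:moduli}
For $r\geq5$ we have $\Pl(\partial M_{0,r})=r-1$.
\end{thm}

\begin{proof}
The variety $M_{0,r}$ is the complement of the hyperplanes $z_i=z_j$ in the projectivization of $\C^{r-1}/\C(1,\dots,1)$. The point $z_1=\dots=z_{r-2}$ lies on all but $r-2$ of them. Theorem \ref{thm:arr} gives the upper bound.

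Let $L_r$ be the log canonical class of $\overline M_{0,r}$. We claim that $L_r\cdot\Sigma\geq r-3$ for $r\geq4$ and every irreducible curve $\Sigma$ meeting $M_{0,r}$. The lower bound then follows from Lemma \ref{lem:lower}.

Let $f$ forget the last point, so that $L_r=f^*L_{r-1}+\psi_r$. If $f$ contracts $\Sigma$, as it always does for $r=4$, then $\Sigma$ is a smooth fiber and $L_r\cdot\Sigma=r-3$. Otherwise $f^*L_{r-1}\cdot\Sigma\geq r-4$ by induction. The class $\psi_r$ is the pullback of the hyperplane class under a morphism to $\CP^{r-3}$ which embeds $M_{0,r}$ \cite{Ka}. Hence $\psi_r\cdot\Sigma\geq1$, and the claim follows.
\end{proof}

\section{Exact fillings}\label{sec:fill}

In this section we use closed curves only. Let $D_1,\dots,D_k\subset\CP^n$ be hyperplanes in general position, with union $\D=\{s=0\}$, and put $\phi=-\log\|s\|$. For $R\gg0$ set
\[
\bar X_k=\{\phi\leq R\},\qquad Y_k=\{\phi=R\},\qquad C=\CP^n\setminus\operatorname{int}\bar X_k .
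\]

\begin{thm}\label{thm:fill}
Let $n\geq3$, and let $W$ be an exact filling of $Y_k$. Then $H^*(W;\Z)$ and $H^*(\bar X_k;\Z)$ inject into $H^*(Y_k;\Z)$ with the same image. Moreover, $\pi_1(Y_k)\to\pi_1(W)$ is an isomorphism.
\end{thm}

After rescaling $W$ and attaching a piece of the symplectization, we can glue it to $C$. This gives a closed symplectic manifold $(Z,\omega)$. The Liouville forms glue to a primitive of $\omega$ on $Z\setminus\D$, so up to normalization
\begin{equation}\label{eq:omegaZ}
[\omega]=[D_1]+\dots+[D_k]\in H^2(Z;\R).
\end{equation}
We use a tame almost complex structure on $Z$ which is standard on $C$ and on a collar of $Y_k$ in $W$.

\begin{lem}\label{lem:line}
Let $z\neq z'$ be points of $D_1$. The line through $z$ and $z'$ is the only genus zero stable map through these points with intersection vector $(1,\dots,1)$. It is regular and transverse to the two point constraints.
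\end{lem}

\begin{proof}
A holomorphic sphere contained in $\D$ is an algebraic curve in $\CP^n$, so its intersection vector is $(d,\dots,d)$ with $d\geq1$. Together with positivity of intersections, this shows that every nonconstant sphere has nonnegative intersection number with each $D_i$, and that this number is positive if the sphere meets $D_i$.

If no nonconstant component of the stable map lay in $D_1$, its intersection number with $D_1$ would be at least two. So some component lies in $D_1$. This component is a line and accounts for all of the area. Regularity and transversality hold as they do in $\CP^n$.
\end{proof}

The main step is to show that the hyperplanes remain homologous in $Z$. We use the genus zero Gromov--Witten invariants of an arbitrary closed symplectic manifold \cite{FO}. They satisfy the associativity and divisor axioms. They vanish when no stable map satisfies the constraints, and they equal the signed count when all such maps are cut out transversely.

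\begin{lem}\label{lem:homologous}
The classes $[D_i]\in H^2(Z;\Q)$ are all equal.
\end{lem}

\begin{proof}
By symmetry it suffices to show that $a=[D_1]-[D_2]$ vanishes. Put $h=[D_1]$, and let $b\in H^{2n-2}(Z;\Q)$. Let $\mathcal A$ be the set of classes with intersection vector $(1,\dots,1)$. If $e_\nu$ and $e^\nu$ are dual bases of $H^*(Z;\Q)$, associativity gives
\begin{equation}\label{eq:wdvv}
\sum_{A_1+A_2\in\mathcal A}\sum_\nu\langle a,\pt,e_\nu\rangle_{A_1}\langle e^\nu,b,h\rangle_{A_2}
=\sum_{A_1+A_2\in\mathcal A}\sum_\nu\langle a,b,e_\nu\rangle_{A_1}\langle e^\nu,\pt,h\rangle_{A_2}.
\end{equation}
The sums are finite by \eqref{eq:omegaZ} and Gromov compactness.

Consider a nonzero term on either side. Both $A_1$ and $A_2$ have nonnegative intersection vectors. Place the point constraint on $D_1\cap D_2$. The class carrying this constraint is then either zero, or it has positive intersection number with both $D_1$ and $D_2$. In the second case both numbers equal one. In either case $a$ vanishes on this class. Since $a$ also vanishes on $\mathcal A$, we have $a(A_1)=0$, and the divisor axiom forces $A_1=0$.

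The left side of \eqref{eq:wdvv} is now zero, because $a\cup\pt=0$. By Lemma \ref{lem:line}, the right side is
\[
\Bigl(\int_Za\cup b\Bigr)\sum_{A\in\mathcal A}\langle\pt,\pt,h\rangle_A=\int_Za\cup b .
\]
As $b$ is arbitrary, $a=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fill}]
Let $B\supset W$ be the complement in $Z$ of a small standard tubular neighborhood of $D_1$. It is a strong filling of the standard contact sphere. By \eqref{eq:omegaZ} and Lemma \ref{lem:homologous}, $[\omega]=k[D_1]$ vanishes on $B$. The Eliashberg--Floer--McDuff theorem \cite[Theorem 1.5]{McD} states that a symplectically aspherical filling of the standard sphere is diffeomorphic to a ball. So $B$ is a ball, and $H^j(Z;\Z)\to H^j(D_1;\Z)$ is an isomorphism for $j<2n$.

\emph{Cohomology.} We use integer coefficients. For $0<j<2n$, the restriction of $H^j(Z)$ to $W\subset B$ is zero, and its restriction to $C\supset D_1$ is injective. The Mayer--Vietoris sequence therefore gives short exact sequences
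\[
0\to H^j(Z)\to H^j(W)\oplus H^j(C)\to H^j(Y_k)\to0,\qquad 0<j<2n-1 .
\]
In this range, $H^j(W)$ injects into $H^j(Y_k)$, and its image is a complement to the image of $H^j(C)$. Also $H^{2n-1}(W)=0$, since $H^{2n-1}(Z)=0$ and $H^{2n-1}(Y_k)\to H^{2n}(Z)$ is an isomorphism. All of this applies to $\bar X_k$ as well.

Since $n\geq3$, the Lefschetz theorem gives $H^1(C)=H^1(\D)=0$. Hence $H^1(W)$ and $H^1(\bar X_k)$ both map onto $H^1(Y_k)$. The cohomology ring of a hyperplane complement is generated in degree one \cite{OT}, so the image of $H^*(\bar X_k)$ is contained in that of $H^*(W)$. Two nested complements of the same subgroup coincide. The images are therefore equal.

\emph{Fundamental group.} Let $W'\to W$ be the connected covering that corresponds to the image of $\pi_1(Y_k)$. One component of $\partial W'$ maps diffeomorphically to $Y_k$. Gluing $C$ to this component gives a connected manifold $Z'$ with a local diffeomorphism to $Z$. Suppose that the covering is nontrivial. Then $\partial Z'\neq\emptyset$, so the interior of $Z'$ is noncompact.

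Fix $z\in D_1$, and take the almost complex structure generic in $W$ away from the collar. The class of a line generates $H_2(Z)$, so spheres in this class are simple and cannot bubble. Those which stay in the region where the structure is standard are lines of $\CP^n$, and are regular. The spheres in this class through $z$ thus form a closed manifold of dimension $2n-2$.

Consider the subset of spheres that lift to $Z'$. It is closed, by the Arzel\`a--Ascoli theorem. A lifted sphere cannot touch $\partial Z'$, by the maximum principle for $\phi$ on the collar, so this subset is also open. Its universal curve is a closed $2n$-manifold with an evaluation map to the interior of $Z'$. By Lemma \ref{lem:line}, a point $z'\in D_1\setminus\{z\}$ is a regular value with exactly one preimage. This is impossible, since a map from a closed manifold to a connected noncompact manifold of the same dimension has degree zero modulo two.

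Hence $\pi_1(Y_k)\to\pi_1(W)$ is surjective. For $n\geq3$ we have $\pi_1(Y_k)\cong\pi_1(X_k)\cong\Z^{k-1}$ \cite{OT}, and we have shown that $b_1(W)=k-1$. The surjection is therefore an isomorphism.
\end{proof}

\end{document}
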